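\documentclass{article}
\usepackage{enumerate}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\verts}[1]{\mathbf{Verts}(#1)}
\newcommand{\edges}[1]{\mathbf{Edges}(#1)}
\newcommand{\gen}[1]{\mathscr{G}_{#1}}
\newcommand{\Bass}{\mathbf{Bass}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bbA}{\mathbb{A}}

\title{A short proof that Stallings foldings work over virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cookson and Touikan solve the subgroup membership problem for a fixed graph of finite groups in time $O(N\log^*(N))$ by saturating a bouquet of generators and folding it. We give a short proof of their theorem. The folded graph is a partially defined permutation representation. It can be completed one layer at a time, and a reduced word that enters a new layer cannot come back. The argument needs no Van Kampen diagrams, no Bass-Serre tree and no normal form theorem.
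\end{abstract}

\section{Introduction}

Stallings \cite{Sta} showed that folding a bouquet of generators of a subgroup $H$ of a free group gives a finite graph in which the freely reduced words representing elements of $H$ can be read as loops. Touikan \cite{Tou} showed that the folding takes almost linear time. In \cite{CT}, Cookson and Touikan extend both facts to virtually free groups by attaching Cayley graphs and relator loops to the bouquet before it is folded.

The purpose of this paper is to give a simpler proof of their result, for the same algorithm and with the same running time. One concrete consequence, which we recover in Section \ref{sec:gl2z}, is the following.

\begin{thm}[{\cite[Theorem 1.1]{CT}}]\label{thm:intro}
Given $M,M_1,\ldots,M_n\in\mathrm{GL}(2,\mathbb Z)$, one can decide whether $M\in\langle M_1,\ldots,M_n\rangle$ with $O(N\log^*(N))$ pointer and integer arithmetic operations, where $N$ is the sum of the absolute values of all the entries.
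\end{thm}

As usual, $\log^*(N)$ is the number of times $\log_2$ must be applied to $N$ to reach a number that is at most $1$.

\begin{conv}
Except in Theorem \ref{thm:intro} and its proof, a unit of time is a pointer operation or an operation on integers of bounded size. Implied constants depend only on the ambient group and its chosen description.
\end{conv}

\subsection{Main results}

Every finitely generated virtually free group is the fundamental group of a finite graph of finite groups \cite{KPS}. The terms in the next statement are recalled in Sections \ref{sec:gog} and \ref{sec:words}. We write $\epsilon(W)$ for the group element represented by a word $W$.

\begin{thm}[{\cite[Theorem 1.4]{CT}}]\label{thm:main}
Fix a finite graph of finite groups $\bbA$, a base vertex $v$, and a presentation $\Bass(\bbA)=\langle X\mid R\rangle$ as in Section \ref{sec:precise}. Let $W_1,\ldots,W_n$ be words in $X$ of total length $N$ that represent elements of $\pi_1(\bbA,v)$, and let $H=\langle\epsilon(W_1),\ldots,\epsilon(W_n)\rangle$.

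From this input, the algorithm of Section \ref{sec:algo} constructs in time $O(N\log^*(N))$ a based $X$-labelled graph $(\calA_F,v_0)$ with the following property. An element $g\in\pi_1(\bbA,v)$ belongs to $H$ if and only if every reduced word representing $g$ labels a loop at $v_0$. Moreover, if one word representing $g$ labels such a loop, then $g\in H$.
\end{thm}

The proof of correctness is self-contained. The running time uses one outside result, the standard bound for disjoint set data structures.

\subsection{Relationship to other work}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{CT}. It first establishes three substitution lemmas for paths in $\calA_F$. It then dismantles a Van Kampen diagram using three kinds of deletion, and analyzes two ways in which this can get stuck, one of them by an innermost strip argument. Here all of this is replaced by Lemmas \ref{lem:output} and \ref{lem:layer} and a passage to an increasing union.

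Other constructions of automata for subgroups are known. Markus-Epstein \cite{ME} treats amalgams of finite groups in quadratic time, using normal forms and Gitik's precovers \cite{Git}. Kapovich, Weidmann and Miasnikov \cite{KWM} fold graphs of groups by means of Bass-Serre theory. Silva, Soler-Escriv\`a and Ventura \cite{SSV} reach all finitely generated virtually free groups by showing that their Stallings sections survive amalgams and HNN extensions over finite groups. Iterative procedures for larger classes of groups appear in \cite{KMW,ABDFR}.

The method we use has a history of its own. Pre-actions were introduced by Fima, Le Ma\^itre, Moon and Stalder \cite{FLMS} for amalgams and HNN extensions whose vertex groups act freely, and Bontemps \cite{Bon} defines them for general graphs of groups. They are close relatives of precovers. Iterating our Lemma \ref{lem:layer} gives a version of the free globalization of \cite{FLMS}; for a free group it is the familiar completion of a folded graph to a covering by hanging trees. Controlling reduced words by a permutation representation goes back to van der Waerden \cite{vdW}. Our contribution is to observe that $\calA_F$ is a pre-action, and that the theorem can be read off from a single layer of its completion.

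\subsection{Structure of the paper}

Sections \ref{sec:gog} and \ref{sec:words} fix notation, mostly that of \cite{CT}. Section \ref{sec:folding} recalls the algorithm and bounds its running time. The new argument is Section \ref{sec:correct}. In Section \ref{sec:applications} we deduce the solution of the membership problem and Theorem \ref{thm:intro}.

\section{Graphs of groups}\label{sec:gog}

Let $A$ be a finite connected directed graph, in which the edge $e$ runs from $i(e)$ to $t(e)$. A \emph{graph of finite groups} $\bbA$ over $A$ consists of finite groups $\bbA_u$ for $u\in\verts A$ and $\bbA_e$ for $e\in\edges A$, together with injective homomorphisms
\[
i_e:\bbA_e\to\bbA_{i(e)},\qquad t_e:\bbA_e\to\bbA_{t(e)}.
\]
An \emph{edge letter} is an edge $e$ or its formal inverse $e^{-1}$. The latter runs from $t(e)$ to $i(e)$, and we put $\bbA_{e^{-1}}=\bbA_e$, $i_{e^{-1}}=t_e$ and $t_{e^{-1}}=i_e$.

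\subsection{Algorithmic specifications of graphs of groups}\label{sec:precise}

A \emph{word in} a set of symbols may use these symbols and their inverses. Fix finite presentations $\bbA_u=\langle\gen u\mid R_u\rangle$ on disjoint alphabets. For $e\in\edges A$ and $h\in\bbA_e$, fix a word $I_{e,h}$ in $\gen{i(e)}$ representing $i_e(h)$ and a word $T_{e,h}$ in $\gen{t(e)}$ representing $t_e(h)$, and let
\[
r_{e,h}=e\,T_{e,h}\,e^{-1}I_{e,h}^{-1}.
\]
The \emph{Bass group} is $\Bass(\bbA)=\langle X\mid R\rangle$, where
\[
X=\edges A\cup\bigcup_u\gen u,\qquad
R=\{r_{e,h}: e\in\edges A,\ h\in\bbA_e\}\cup\bigcup_u R_u .
\]
For $x\in\gen u$ we set $i(x)=t(x)=u$. The Cayley graph of $\bbA_u$ with respect to $\gen u$ is denoted $\Gamma_u$.

\subsection{An example: $\mathrm{SL}(2,\mathbb Z)$}\label{sec:sl2z}

For $\mathrm{SL}(2,\mathbb Z)=C_4*_{C_2}C_6$, take one edge $e$ from $v$ to a second vertex $w$, with $\bbA_v=\langle a\mid a^4\rangle$ and $\bbA_w=\langle b\mid b^6\rangle$. Leaving out the trivial relator $r_{e,1}$, we get
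\[
\Bass(\bbA)=\langle a,b,e\mid a^4,\ b^6,\ eb^3e^{-1}a^{-2}\rangle .
\]

\section{Words, evaluations and labelled graphs}\label{sec:words}

The \emph{evaluation} $\epsilon(W)$ of a word $W$ in $X$ is its image in $\Bass(\bbA)$. Fix $v\in\verts A$. An \emph{$\bbA$-loop} is a word
\[
U=U_0e_1U_1\cdots e_kU_k \qquad (k\geq 0)
\]
in which the edge letters $e_1,\ldots,e_k$ form a closed path at $v$, the word $U_0$ is a word in $\gen v$, and $U_j$ is a word in $\gen{t(e_j)}$ for $j\geq1$. The $U_j$, which may be empty, are the \emph{syllables} of $U$. The evaluations of the $\bbA$-loops form the \emph{fundamental group} $\pi_1(\bbA,v)\leq\Bass(\bbA)$.

\begin{defn}\label{defn:reduced}
Let $e$ be an edge letter. A word $eVe^{-1}$ is \emph{cancellable} if $V$ is a word in $\gen{t(e)}$ representing an element of $t_e(\bbA_e)$. A \emph{reduced word} is a freely reduced $\bbA$-loop with no cancellable subword.
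\end{defn}

The relators $r_{e,h}$ let us replace a cancellable subword by a word in $\gen{i(e)}$. So every $g\in\pi_1(\bbA,v)$ has a reduced representative: among the $\bbA$-loops for $g$ with fewest edge letters, take a shortest one.

\begin{remark}
The requirement that reduced words be $\bbA$-loops is implicit in \cite[\S3]{CT}, where words representing elements of $\pi_1(\bbA,v)$ come with a syllable decomposition. It cannot be dropped. In Section \ref{sec:sl2z} the word $b^6$ evaluates to $1$, but it cannot be read at the basepoint of the graph in Section \ref{sec:example}. We make no such requirement on the input words $W_j$.
\end{remark}

\subsection{Folding and morphisms}

An \emph{$X$-labelled graph} is a directed graph whose edges carry labels in $X$. Crossing an $x$-edge backwards reads $x^{-1}$. A \emph{morphism} is a map of graphs preserving directions and labels. A \emph{folding} identifies two edges that have the same label and either the same initial vertex or the same terminal vertex. A graph is \emph{completely folded} if it has no such pair of edges. In that case a path is determined by its first vertex and its label. A basepoint keeps its name under foldings.

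\section{The folding algorithm}\label{sec:folding}

\subsection{The fast folding algorithm}

We use the following fact \cite{Tar}, \cite[Chapter 21]{CLRS}. Starting from $m$ singletons, a partition can be maintained so that $O(m)$ operations, each of which finds the class of an element or merges two classes, take total time $O(m\log^*(m))$.\footnote{Unbounded integers can be avoided by storing ranks as lists. Absorbing a root of rank $r$ then costs $O(r+1)$, and this happens at most $m/2^r$ times.} The next result is due to Touikan \cite{Tou}. We include a proof, which follows the usual treatment of coincidences in coset enumeration.

\begin{prop}\label{prop:fold}
For fixed $X$, an $X$-labelled graph with at most $m$ vertices and $m$ edges can be completely folded in time $O(m\log^*(m))$.
\end{prop}

\begin{proof}
Maintain a partition of the vertices, initially into singletons. Each class has a table with one slot, initially empty, for each letter of $X^{\pm1}$. For every $x$-edge from $p$ to $q$, push $(p,x,q)$ and $(q,x^{-1},p)$ onto a stack.

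While the stack is nonempty, pop a triple $(p,x,q)$ and look at slot $x$ of the class of $p$. If it is empty, store the triple there. If it holds $(p',x,q')$, discard the popped triple and merge the classes of $q$ and $q'$, should they differ. The merged class keeps one of the two tables, and the entries of the other go back on the stack.

At every stage, the stored and stacked triples, read modulo the partition, describe the quotient graph in which parallel edges with equal labels are identified. Each merge is a folding of this graph. When the stack is empty, each class has at most one triple per letter, so the graph is completely folded. There are fewer than $m$ merges, hence at most $2m+2|X|m$ pops, and each pop uses boundedly many operations.
\end{proof}

\subsection{The saturation and folding algorithm}\label{sec:algo}

This is the algorithm of \cite[\S4.2]{CT}. To \emph{attach} a graph is to glue a new copy of it along one vertex.

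\begin{itemize}
\item \textbf{Input:} Words $W_1,\ldots,W_n$ in $X$ that evaluate into $\pi_1(\bbA,v)$.
\item \textbf{The algorithm:}
\begin{enumerate}
\item \textit{Bouquet.} Let $\calA_0$ consist of loops labelled $W_1,\ldots,W_n$ joined at a vertex $v_0$.
\item \textit{Vertex saturation.} Attach $\Gamma_v$ at $v_0$. For each edge of $\calA_0$, with label $x$ say, attach $\Gamma_{i(x)}$ at its initial vertex and $\Gamma_{t(x)}$ at its terminal vertex, omitting repetitions. This gives $\calA_1$.
\item \textit{Edge saturation.} For each edge of $\calA_0$ with a label $e\in\edges A$, and each $h\in\bbA_e$, attach a loop labelled $r_{e,h}$ at the initial vertex of that edge. This gives $\calA_2$.
\item \textit{Folding.} Fold $\calA_2$ completely and \textbf{return} the result $(\calA_F,v_0)$.
\end{enumerate}
\end{itemize}

The first instruction of step 2 is redundant as soon as some $W_j$ is a nonempty $\bbA$-loop. It is there to cover degenerate inputs. Nothing below depends on the order of the foldings.

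\subsection{Analysis of the running time}

\begin{prop}\label{prop:time}
The algorithm runs in time $O(N\log^*(N))$.
\end{prop}

\begin{proof}
The bouquet has $N$ edges, and steps 2 and 3 attach $O(N)$ graphs from a fixed finite list. So $\calA_2$ has size $O(N)$ and is built in time $O(N)$. Now apply Proposition \ref{prop:fold}.
\end{proof}

\subsection{An example}\label{sec:example}

In the setting of Section \ref{sec:sl2z}, let $H=\langle ebe^{-1}\rangle$. Then $\calA_F$ has three vertices $v_0,p,q$. There is an $a$-cycle of length two through $v_0$ and $p$, an $e$-edge from $v_0$ to $q$, and a $b$-loop at $q$. The reduced word $a^2$ labels a loop at $v_0$. The unreduced word $aeb^3e^{-1}a^{-1}$ has the same evaluation, but it cannot be read from $v_0$ because no $e$-edge leaves $p$.

\section{Proof of correctness}\label{sec:correct}

If $\calA_F$ were the graph of an action of $\Bass(\bbA)$, then words with the same evaluation would lead from $v_0$ to the same vertex, and we would be done. As the example shows, some edges may be missing. We will supply them, and check that a reduced word which returns to $v_0$ has not used them. Throughout this section the words $W_j$ and the subgroup $H$ are fixed. We begin with the easy direction.

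\begin{prop}\label{prop:sound}
If a word $U$ labels a loop at $v_0$ in $\calA_F$, then $\epsilon(U)\in H$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the coset graph, with vertices $Hg$ for $g\in\Bass(\bbA)$ and an $x$-edge from $Hg$ to $Hgx$ for each $x\in X$. Each $W_j$ labels a loop at $H$, so there is a morphism $\calA_0\to\mathcal S$ sending $v_0$ to $H$. It extends to $\calA_2$, because the label of every closed path in an attached graph evaluates to $1$. As $\mathcal S$ is completely folded, the morphism factors through every folding, and so through $\calA_F$. Hence $U$ labels a loop at $H$, that is, $H\epsilon(U)=H$.
\end{proof}

\begin{defn}
A \emph{pre-action} is a set $\Omega$ with a right action of every vertex group $\bbA_u$ and, for every edge letter $e$, a partial bijection $p\mapsto pe$ of $\Omega$ with inverse $q\mapsto qe^{-1}$, such that
\begin{equation}\label{eqn:equivariant}
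pe=q\quad\Longrightarrow\quad \bigl(p\,i_e(h)\bigr)e=q\,t_e(h)\quad\text{for all }h\in\bbA_e .
\end{equation}
For a word $W$, we write $pW=q$ if the letters of $W$ can be applied one after another, starting at $p$, and lead to $q$.
\end{defn}

Note that \eqref{eqn:equivariant} says the same thing about $pe=q$ as it does about $qe^{-1}=p$.

\begin{lem}\label{lem:output}
There is a pre-action on $\Omega=\verts{\calA_F}$ such that:
\begin{enumerate}[(a)]
\item $v_0W_j=v_0$ for every $j$;
\item every $\bbA$-loop $U$ with $v_0U=v_0$ labels a loop at $v_0$ in $\calA_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega_u$ be the set of vertices lying in the image of an attached copy of $\Gamma_u$. Starting at $p\in\Omega_u$, every word in $\gen u$ labels exactly one path, namely the image of a path in that copy. This path stays in $\Omega_u$, and its endpoint depends only on $p$ and the element of $\bbA_u$ represented. Thus $\bbA_u$ acts on $\Omega_u$ by following edges. Let it fix all other vertices. Edge letters act by following edges where these exist, which gives partial bijections since $\calA_F$ is completely folded.

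Let $e\in\edges A$. Consider an $e$-edge of $\calA_0$, whose image runs from $p\in\Omega_{i(e)}$ to $q\in\Omega_{t(e)}$. The loop labelled $r_{e,h}$ that was attached for this edge has image
\[
p\xrightarrow{\ e\ }q\xrightarrow{\,T_{e,h}\,}q\,t_e(h)\xleftarrow{\ e\ }p\,i_e(h)\xleftarrow{\,I_{e,h}\,}p .
\]
So the $e$-edges contributed by this edge and its loops join exactly the pairs
\[
\bigl(p\,i_e(h),\ q\,t_e(h)\bigr),\qquad h\in\bbA_e .
\]
These pairs form a full $\bbA_e$-orbit in $\Omega_{i(e)}\times\Omega_{t(e)}$. Every $e$-edge of $\calA_F$ arises in this way, which proves \eqref{eqn:equivariant}.

By step 2, every $\gen u$-labelled edge of $\calA_0$ has its endpoints mapped into $\Omega_u$. Hence $W_j$ acts on $v_0$ by following the image of its own loop, which gives (a). For (b), note that $v_0\in\Omega_v$ and that an edge letter $e$ always leads into $\Omega_{t(e)}$. So each syllable of $U$ in $\gen u$ is applied at a point of $\Omega_u$, where it acts by following edges.
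\end{proof}

\begin{lem}\label{lem:layer}
Every pre-action $\Omega$ extends to a pre-action $\Omega^+\supseteq\Omega$ such that:
\begin{enumerate}[(a)]
\item in $\Omega^+$, every letter is defined at every point of $\Omega$;
\item if $U$ is a reduced word, $p,q\in\Omega$, and $pU=q$ in $\Omega^+$, then $pU=q$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For each edge letter $e$, let $M_e\subseteq\Omega$ be the set where $e$ is undefined. It is invariant under $i_e(\bbA_e)$, since its complement is by \eqref{eqn:equivariant}. Adjoin new points $[s,e,a]$, for $s\in M_e$ and $a\in\bbA_{t(e)}$, subject to
\begin{equation}\label{eqn:new}
[s\,i_e(h),e,a]=[s,e,t_e(h)a]\qquad(h\in\bbA_e).
\end{equation}
Formally, the new points belonging to $e$ are the orbits of $\bbA_e$ on $M_e\times\bbA_{t(e)}$ under $(s,a)h=(s\,i_e(h),t_e(h)^{-1}a)$. Let $\bbA_{t(e)}$ act on them by multiplying $a$ on the right, and let the other vertex groups fix them. For $s\in M_e$ put
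\[
se=[s,e,1],\qquad [s,e,1]e^{-1}=s .
\]
Since $t_e$ is injective, $[s,e,1]$ determines $s$. So $e$ and $e^{-1}$ remain mutually inverse partial bijections. Condition \eqref{eqn:equivariant} for their new values is the case $a=1$ of \eqref{eqn:new}. This defines $\Omega^+$, and (a) holds.

By construction, the only edge letter that can be defined at $[s,e,a]$ is $e^{-1}$, and it is defined there only if $a\in t_e(\bbA_e)$.

For (b), apply $U$ letter by letter from $p$. No new step joins two old points, so it is enough to show that we never leave $\Omega$. If we do, we first leave by an edge letter $e$ and arrive at some $[s,e,1]$. The next syllable $V$ represents some $a\in\bbA_{t(e)}$ and takes us to $[s,e,a]$. This point is not $q$, so $U$ continues with an edge letter. That letter must be $e^{-1}$, and $a$ must lie in $t_e(\bbA_e)$. Thus $eVe^{-1}$ is a cancellable subword of $U$, a contradiction.
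\end{proof}

\begin{prop}\label{prop:reduced}
Suppose that $pW=q$ in a pre-action $\Omega$. Then $pU=q$ in $\Omega$ for every reduced word $U$ with $\epsilon(U)=\epsilon(W)$.
\end{prop}

\begin{proof}
Form the chain $\Omega\subseteq\Omega^+\subseteq\Omega^{++}\subseteq\cdots$. By Lemma \ref{lem:layer}(a), every letter acts on its union as a permutation. The relators in $R_u$ act trivially because $\bbA_u$ acts, and the $r_{e,h}$ act trivially by \eqref{eqn:equivariant}. So $\Bass(\bbA)$ acts on the union, and there $pU=pW=q$. The equality $pU=q$ involves finitely many steps, so it holds in some term of the chain. Applying Lemma \ref{lem:layer}(b) repeatedly brings it down to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be a reduced word representing $g\in H$. Some concatenation $W$ of the words $W_j^{\pm1}$ also represents $g$. In the pre-action of Lemma \ref{lem:output} we have $v_0W=v_0$, and hence $v_0U=v_0$ by Proposition \ref{prop:reduced}. By Lemma \ref{lem:output}(b), the word $U$ labels a loop at $v_0$.

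Conversely, every $g\in\pi_1(\bbA,v)$ has a reduced representative, and if any representative labels a loop at $v_0$, then $g\in H$ by Proposition \ref{prop:sound}. The running time is Proposition \ref{prop:time}.
\end{proof}

\begin{remark}
Britton's lemma for $\bbA$ comes out as a by-product. Let $\bbA_v$ act on $\Omega=\bbA_v$ by right multiplication, let the other vertex groups act trivially, and leave all edge letters undefined. With $W$ empty, Proposition \ref{prop:reduced} says that a reduced word evaluating to $1$ has no edge letters and is already trivial in $\bbA_v$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Reducing words}

To test a word for membership we must first reduce it. In \cite{CT} this is done by another folding and a breadth-first search. The standard stack procedure suffices.

\begin{prop}\label{prop:stack}
An $\bbA$-loop can be turned into a reduced word with the same evaluation in linear time.
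\end{prop}

\begin{proof}
Read the word from left to right. Represent the prefix read so far by a stack $a_0,e_1,a_1,\ldots,e_k,a_k$ of vertex group elements and edge letters, starting with $a_0=1$. A vertex group letter multiplies $a_k$ on the right. On reading an edge letter $e$, test whether $k\geq1$, $e=e_k^{-1}$ and $a_k=t_{e_k}(h)$ for some $h$. If so, remove $e_k,a_k$ and multiply $a_{k-1}$ on the right by $i_{e_k}(h)$. If not, push $e,1$.

Each step is a lookup in a fixed finite table. Only the top entry is ever altered, so the stack never contains a cancellable triple $e_j,a_j,e_{j+1}$. At the end, write each $a_j$ as a fixed shortest word in the generators of its vertex group.
\end{proof}

\begin{cor}\label{cor:membership}
Fix a virtually free group $G$ with a finite generating set $Y$. Given words $U,W_1,\ldots,W_n$ in $Y$ of total length $N$, one can decide in time $O(N\log^*(N))$ whether $U$ represents an element of the subgroup generated by the $W_j$.
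\end{cor}

\begin{proof}
By \cite{KPS} we may identify $G$ with some $\pi_1(\bbA,v)$. Replace each letter of $Y^{\pm1}$ by a fixed $\bbA$-loop representing it. Then build $\calA_F$, reduce $U$ by Proposition \ref{prop:stack}, and check whether the result labels a loop at $v_0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:intro}}\label{sec:gl2z}

Let $Y$ consist of the $2\times2$ signed permutation matrices together with
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

\begin{lem}\label{lem:matrix}
Let $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}(2,\mathbb Z)$ and $m=|a|+|b|+|c|+|d|$. A word in $Y$ of length $O(m)$ representing $M$ can be found with $O(m)$ arithmetic operations.
\end{lem}

\begin{proof}
The integers $ad$ and $bc$ differ by one, so $abcd\geq0$. We can therefore make all entries nonnegative by changing the signs of rows and columns. As long as one row is entrywise at least the other, subtract the smaller from the larger. The sum of the entries drops each time, so this stops within $m$ steps. After swapping the rows if necessary, the entries then satisfy $a>c$ and $d>b$, whence
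\[
1\geq ad-bc\geq(c+1)(b+1)-bc=b+c+1 .
\]
So we have reached the identity matrix. Every step was a multiplication by an element of $Y^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The group $\mathrm{GL}(2,\mathbb Z)$ is virtually free, as it contains $C_4*_{C_2}C_6$ with index two. Convert the matrices to words by Lemma \ref{lem:matrix} and apply Corollary \ref{cor:membership}.
\end{proof}

\end{document}
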